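\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\e{\varepsilon}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\Int{{\rm Int}\,}
\def\diam{{\rm diam}\,}
\def\dist{{\rm dist}\,}

\begin{document}
\title[Reflections, bases, and matrices]{On reflections, bases, and matrices of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Tomilov showed that the essential numerical range of a Hilbert space operator allows one to prescribe the main diagonal of its matrix together with a band of zeros, and to extend Stout's bound for the diagonal to all matrix elements. We deduce each of these two theorems in a few lines from one formula for a reflection. The basis is built in finite blocks, each of which puts a given vector exactly into the span, so that completeness requires no estimates. We also give shorter proofs, with better bounds, of their theorems on three prescribed diagonals and on large entries. The latter no longer depends on the plank theorem.
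\end{abstract}

\maketitle

\section{Introduction: choosing a matrix for an operator}

Let $H$ be a complex separable Hilbert space of infinite dimension, and let $T\in B(H)$. Each orthonormal basis $(u_n)_{n=1}^\infty$ of $H$ yields a matrix $(\langle Tu_n,u_j\rangle)_{j,n=1}^\infty$. In \cite{MT}, M\"uller and Tomilov proved four theorems on how far this matrix can be controlled by the choice of basis. Our aim is to simplify the proofs. We begin with the background.

\subsection{Diagonals and bands}
After earlier work by Fan \cite{Fan}, Herrero \cite{H} and Bourin \cite{B}, it was shown in \cite{MT19} that a sequence in the interior of the essential numerical range $W_e(T)$ is a diagonal of $T$ whenever its distances to the boundary are not summable. The first theorem of \cite{MT} surrounds such a diagonal by a band of zeros, and the second prescribes three diagonals. Much larger arrays of entries were prescribed in \cite{MT22}, for diagonals which stay away from the boundary.

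\subsection{Small entries}
Stout \cite[Theorem 2.3]{Stout} proved that if $0\in W_e(T)$, then every positive non-summable sequence $(a_n)_{n=1}^\infty$ dominates some diagonal of $T$. The central result of \cite{MT}, which partly answers a question of Stout, bounds the whole matrix by $(\sqrt{a_na_j})_{j,n=1}^\infty$. We know of no earlier proof of it other than the original one.

\subsection{Large entries}
Radjavi and Rosenthal \cite{RaRo} found, for every non-scalar operator, a matrix without zero entries. For operators which are not compact perturbations of scalars, \cite{MT} gives polynomial lower and upper bounds for the entries. The proof there uses Ball's complex plank theorem \cite{Ball}.

\section{Tools, statements and method}

\subsection{The essential numerical range}
The set $W_e(T)$ consists of all limits $\lim_k\langle Tx_k,x_k\rangle$ along orthonormal sequences $(x_k)_{k=1}^\infty$. It is a non-empty compact convex subset of $\{z:|z|\le\|T\|\}$, and it is a single point only if $T$ is a compact perturbation of a scalar, see \cite{Bonsall} and \cite{Fillmore}.

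Following \cite{MT22}, we write $x\perp_T y$ if $x$ is orthogonal to $y$, $Ty$ and $T^*y$. This relation is symmetric. We use two standard facts, valid for every finite set (or finite-dimensional subspace) $F\subset H$.
\begin{itemize}
\item[(W1)] If $\la\in W_e(T)$, then there are unit vectors $e\perp_T F$ with $\langle Te,e\rangle$ arbitrarily close to $\la$.
\item[(W2)] If $\la\in\Int W_e(T)$, then there is a unit vector $e\perp_T F$ with $\langle Te,e\rangle=\la$.
\end{itemize}
Indeed, $M=\{x:x\perp_T F\}$ is a closed subspace of finite codimension. So the distances from an orthonormal sequence to $M$ tend to zero, and (W1) follows. The numerical range of the compression of $T$ to $M$ is convex. Hence it contains the interior of its closure, which gives (W2).

The symbol $\bigvee$ denotes the linear span, and $\delta_{nj}$ is the Kronecker delta.

\subsection{Statements}
The four results below are Theorems 2.2, 2.4, 2.5 and 2.8 of \cite{MT}. The second and the fourth are stated in a stronger form.

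\begin{theorem}\label{band}
Let $T\in B(H)$ and $K\in\NN$. Suppose that $(\la_n)_{n=1}^\infty\subset\Int W_e(T)$ and $\sum_{n=1}^\infty\dist\{\la_n,\partial W_e(T)\}=\infty$. Then $H$ has an orthonormal basis $(u_n)_{n=1}^\infty$ with
\begin{equation}\label{eqband}
\langle Tu_n,u_n\rangle=\la_n\quad(n\in\NN),\qquad
\langle Tu_n,u_j\rangle=0\quad(1\le|n-j|\le K).
\end{equation}
\end{theorem}

In \cite{MT}, the next theorem has $16$ in place of $4$.

\begin{theorem}\label{three}
Let $\|T\|\le1$ and $\e>0$. Suppose that $\la_n\in\Int W_e(T)$ and $\mu_n,\nu_n\in\CC$ satisfy
\[
\dist\{\la_n,\partial W_e(T)\}>2\e,\qquad |\mu_n|,|\nu_n|\le\frac{\e\sqrt\e}{4},\qquad n\in\NN.
\]
Then $H$ has an orthonormal basis $(u_n)_{n=1}^\infty$ with
\[
\langle Tu_n,u_n\rangle=\la_n,\quad \langle Tu_n,u_{n+1}\rangle=\mu_n,\quad
\langle Tu_{n+1},u_n\rangle=\nu_n,\qquad n\in\NN.
\]
\end{theorem}

The extension of Stout's theorem reads as follows.

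\begin{theorem}\label{small}
Let $T\in B(H)$. Then $0\in W_e(T)$ if and only if, for every sequence $(a_n)_{n=1}^\infty\subset(0,\infty)$ with $\sum_{n=1}^\infty a_n=\infty$, the space $H$ has an orthonormal basis $(u_n)_{n=1}^\infty$ with
\begin{equation}\label{eqsmall}
|\langle Tu_n,u_j\rangle|\le\sqrt{a_na_j},\qquad n,j\in\NN.
\end{equation}
\end{theorem}

In the last theorem, the off-diagonal lower bound of \cite{MT} is a constant multiple of $\min\{n,j\}^{1/2}/\max\{n,j\}^{3/2}$. We replace this quantity by the larger one $1/\max\{n,j\}$.

\begin{theorem}\label{large}
Suppose that $T\in B(H)$ is not a compact perturbation of a scalar, and let $\Delta=\diam W_e(T)>0$. Then $H$ has an orthonormal basis $(u_n)_{n=1}^\infty$ with $|\langle Tu_n,u_n\rangle|\ge\Delta/20$ for all $n$, and
\[
\frac{\Delta}{60\max\{n,j\}}\le|\langle Tu_n,u_j\rangle|\le\frac{4\Delta}{\max\{n,j\}^{1/2}},\qquad n\ne j.
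\]
\end{theorem}

\subsection{Method}\label{method}
By (W1) and (W2), it is easy to find an orthonormal \emph{system} satisfying \eqref{eqband} or \eqref{eqsmall}. The difficulty is to make it complete. In \cite{MT}, each vector of a total sequence is approached in infinitely many small steps. This calls for a partition of $\NN$ into infinitely many sets with divergent sums, and for estimates of infinite products. For Theorem \ref{small}, the interaction of the steps must be controlled too. That is done with an auxiliary sequence of weights, a look-ahead function, and separate arguments for near and distant pairs of indices.

We avoid all of this by absorbing each vector at once. Call a finite orthonormal system $u_1,\dots,u_p$, $p\ge0$, \emph{good} if it satisfies the desired conditions, \eqref{eqband} or \eqref{eqsmall}, for indices up to $p$. It is enough to prove the following extension property.
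\begin{itemize}
\item[(E)] If $u_1,\dots,u_p$ is good and $f$ is a unit vector orthogonal to it, then there is a good extension $u_1,\dots,u_q$, $q>p$, whose span contains $f$.
\end{itemize}
Indeed, fix for the rest of the paper a sequence $(y_m)_{m=1}^\infty$ dense in the unit sphere of $H$. Start with the empty system, and at the $m$-th stage apply (E) with $f$ chosen so that $y_m\in\bigvee\{u_1,\dots,u_p,f\}$. The span of the resulting sequence contains every $y_m$, so the sequence is a basis.

The extension is given by an explicit formula.

\begin{lemma}\label{refl}
Let $u_1,\dots,u_p,f$ be orthonormal, and let $I=\{p+1,\dots,q\}$. For $n\in I$, let $e_n$ be a unit vector with
\begin{equation}\label{fresh}
e_n\perp_T\{u_1,\dots,u_p,f,e_{p+1},\dots,e_{n-1}\},
\end{equation}
and let $c_n\ge0$, where $\sum_{n\in I}c_n^2=1$. Put $z_n=\langle Te_n,e_n\rangle$ and
\[
w=\langle Tf,f\rangle+\sum_{k\in I}c_k^2z_k,\qquad
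u_n=e_n+c_n\Bigl(f-\sum_{k\in I}c_ke_k\Bigr),\quad n\in I.
\]
Then $u_1,\dots,u_q$ are orthonormal, $f=\sum_{n\in I}c_nu_n$, and for $n\in I$,
\begin{gather}
\langle Tu_j,u_n\rangle=c_n\langle Tu_j,f\rangle,\quad
\langle Tu_n,u_j\rangle=c_n\langle Tf,u_j\rangle,\qquad j\le p,\label{old}\\
\langle Tu_n,u_j\rangle=\delta_{nj}z_n+c_nc_j(w-z_n-z_j),\qquad j\in I.\label{new}
\end{gather}
\end{lemma}

\begin{proof}
Let $g=\sum_{k\in I}c_ke_k$ and $h=f-g$. Since $\|h\|^2=2$, the map $x\mapsto x-\langle x,h\rangle h$ is a unitary reflection. It fixes $u_1,\dots,u_p$, and it sends $e_n$ to $u_n$ and $g$ to $f$. This proves the first two claims. By \eqref{fresh}, we have $u_n-c_nf\perp_Tu_j$ for $j\le p$, which is \eqref{old}. We also have $\langle Te_n,h\rangle=\langle Th,e_n\rangle=-c_nz_n$ and $\langle Th,h\rangle=w$. Expanding $\langle T(e_n+c_nh),e_j+c_jh\rangle$ now gives \eqref{new}.
\end{proof}

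The map used here is a Householder reflection \cite{House}. Diluting one uncontrolled vector in a large finite block is an old device: see the proof of Stout's description of $W_e(T)$ in \cite[Section 1]{B}, and cf.\ \cite{Stout}. Exact absorption at a finite stage is used for the sparse matrices of \cite[Section 3]{MT22} when the diagonal is unconstrained. What Lemma \ref{refl} adds is a free choice of weights and a formula for every entry.

Nothing more is needed for Theorems \ref{band} and \ref{small}. For the other two theorems we use a criterion from Bourin's proof of the pinching theorem \cite{B}: an orthonormal sequence $(u_n)_{n=1}^\infty$ is a basis if
\begin{equation}\label{dense}
\inf_{m\ge1}\sum_{n=1}^\infty|\langle y_m,u_n\rangle|^2>0.
\end{equation}
Indeed, by density, the orthogonal projection onto its closed span is then bounded below on the unit sphere, and so it is the identity.

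\section{Prescribed diagonals: proofs}

As in \cite{MT}, the band of zeros comes from working inside one residue class modulo $K+1$.

\begin{proof}[Proof of Theorem \ref{band}]
By scaling, assume that $\|T\|\le1$. Then the numbers $d_n:=\dist\{\la_n,\partial W_e(T)\}$ lie in $(0,1]$. We verify (E).

The series $\sum d_n$ diverges on some residue class modulo $K+1$. Take a finite subset $J$ of this class with $\min J>p+K$ and $s:=\sum_{n\in J}d_n>4$. Let $q=\max J$ and $I=\{p+1,\dots,q\}$. Put $c_n=\sqrt{d_n/s}$ for $n\in J$, and $c_n=0$ for $n\in I\setminus J$.

In view of \eqref{new}, we need numbers $z_n\in\Int W_e(T)$ such that
\begin{equation}\label{fix}
z_n=\la_n+c_n^2\Bigl(2z_n-\langle Tf,f\rangle-\sum_{k\in I}c_k^2z_k\Bigr),\qquad n\in I.
\end{equation}
If all $|z_k|\le1$, then the right-hand side is within $4c_n^2<d_n$ of $\la_n$, so it lies in $\Int W_e(T)$. Thus the right-hand sides map the closed unit polydisc into itself. This map is a contraction in the maximum norm, since $3c_n^2<3/4$. Its fixed point is the required solution.

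By (W2), choose successively unit vectors $e_n$ with \eqref{fresh} and $\langle Te_n,e_n\rangle=z_n$, and apply Lemma \ref{refl}. The new diagonal entries equal $\la_n$ by \eqref{new} and \eqref{fix}. Let $n\in I$ and $1\le n-j\le K$. If $j\le p$ then $c_n=0$, and if $j\in I$ then $c_nc_j=0$. So $\langle Tu_n,u_j\rangle=\langle Tu_j,u_n\rangle=0$ by \eqref{old} and \eqref{new}.
\end{proof}

For Theorem \ref{three} we keep the three-term form of $u_n$ from \cite{MT}. Cube roots of unity make the correcting term explicit, replacing \cite[Lemma 3.1]{MT}. A short delay before each $y_m$ is used, as in \cite{MT22}, removes the error terms.

\begin{proof}[Proof of Theorem \ref{three}]
Note that $\e<1/2$. Suppose that the closed disc with centre $\zeta$ and radius $\e$ lies in $\Int W_e(T)$, and let $L$ be a finite-dimensional subspace. Put $\omega=e^{2\pi i/3}$. By (W2), there are unit vectors $x_0,x_1,x_2\perp_TL$ with $x_k\perp_Tx_l$ for $k\ne l$ and $\langle Tx_k,x_k\rangle=\zeta+\e\omega^k$. The vectors
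\[
v=\frac1{\sqrt3}\sum_{k=0}^2x_k,\qquad v^\pm=\frac1{\sqrt3}\sum_{k=0}^2\omega^{\pm k}x_k
\]
are orthonormal, and
\begin{equation}\label{triple}
\langle Tv,v\rangle=\zeta,\quad \langle Tv,v^+\rangle=\langle Tv^-,v\rangle=\e,\quad
\langle Tv,v^-\rangle=\langle Tv^+,v\rangle=0.
\end{equation}

At step $n$ we shall choose one such triple $v_n,v_n^+,v_n^-$. Let $G_n$ be its span, let $G_0=\{0\}$, and let $L_n$ be the span of $G_0,\dots,G_n$ and $y_1,\dots,y_{n+1}$. Start with $r_1=0$. Suppose that we have $u_j\in L_j$ for $j<n$, and $r_n\in G_{n-1}$ with $\|r_n\|^2\le\e/6$. If $n=3m$ and $y_m\notin\bigvee_{j\le n-3}u_j$, let $f_n\in L_{n-3}$ be the normalized component of $y_m$ orthogonal to $u_1,\dots,u_{n-3}$. Otherwise let $f_n=0$. Put
\[
w_n=r_n+\sqrt{\e/6}\,f_n,\qquad \al_n=\sqrt{1-\|w_n\|^2},\qquad
\zeta_n=\frac{\la_n-\langle Tw_n,w_n\rangle}{\al_n^2}.
\]
Here $w_n\in L_{n-1}$, and $r_n\perp f_n$ by the choice of the preceding triple. Hence $\|w_n\|^2\le\e/3$, $\al_n^2\ge5/6$ and $|\zeta_n-\la_n|\le2\|w_n\|^2/\al_n^2<\e$. So we may choose the $n$-th triple with $\zeta=\zeta_n$ and $L=L_{n-1}$. Set
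\[
u_n=\al_nv_n+w_n,\qquad r_{n+1}=\frac{\bar\mu_nv_n^++\nu_nv_n^-}{\e\al_n}.
\]
Then $\|u_n\|=1$, $\langle Tu_n,u_n\rangle=\la_n$ and $\|r_{n+1}\|^2\le3\e/20<\e/6$, so the construction continues.

We check by induction that $u_n\perp u_j$ for $j<n$. Both $v_n$ and $r_n$ are orthogonal to $L_{n-2}+\CC v_{n-1}$, which contains these $u_j$. Suppose that $f_n\ne0$ and $n=3m$. For $j=n-2,n-1$, the vector $u_j\in G_{j-1}+G_j$ is orthogonal to $y_m$ and to $u_1,\dots,u_{n-3}$, and hence to $f_n$. For $j\le n-3$ we have $u_j\perp f_n$ by definition.

Moreover, $u_{n-1}\perp_Tf_n$: if $f_n\ne0$, then $u_{n-1}\in G_{n-2}+G_{n-1}$ and $f_n\in L_{n-3}$. Also $u_{n-1}\perp_Tv_n$ and $w_{n-1}\perp_Tr_n$. Therefore, by \eqref{triple},
\begin{align*}
\langle Tu_{n-1},u_n\rangle&=\al_{n-1}\langle Tv_{n-1},r_n\rangle=\mu_{n-1},\\
\langle Tu_n,u_{n-1}\rangle&=\al_{n-1}\langle Tr_n,v_{n-1}\rangle=\nu_{n-1}.
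\end{align*}
Finally, write $y_m=x+bf_{3m}$, where $x\in\bigvee_{j\le3m-3}u_j$, $b\ge0$ and $\|x\|^2+b^2=1$. Then $\langle y_m,u_{3m}\rangle=b\sqrt{\e/6}$. So the sum in \eqref{dense} is at least $\e/6$, and $(u_n)_{n=1}^\infty$ is a basis.
\end{proof}

\section{Small entries: proofs}

The argument uses only (W1), the reduction to (E), and Lemma \ref{refl}.

\begin{proof}[Proof of Theorem \ref{small}]
If \eqref{eqsmall} holds with $a_n=1/n$, then $\langle Tu_n,u_n\rangle\to0$, so $0\in W_e(T)$.

Conversely, let $0\in W_e(T)$. Dividing $T$ and $(a_n)_{n=1}^\infty$ by the same constant, assume that $\|T\|\le1$. To verify (E), take $q$ so large that
\[
s:=a_{p+1}+\dots+a_q\ge\max\{8,1/a_1,\dots,1/a_p\}.
\]
By (W1), choose successively unit vectors $e_{p+1},\dots,e_q$ with \eqref{fresh} and $|\langle Te_n,e_n\rangle|\le a_n/2$. Apply Lemma \ref{refl} with $c_n=\sqrt{a_n/s}$. For $j\le p<n\le q$, both entries in \eqref{old} have modulus at most $c_n\le\sqrt{a_na_j}$. For $p<n,j\le q$, formula \eqref{new} gives
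\[
|\langle Tu_n,u_j\rangle|\le\delta_{nj}\frac{a_n}{2}+\frac{4\sqrt{a_na_j}}{s}\le\sqrt{a_na_j}.\qedhere
\]
\end{proof}

\section{Large entries: proofs}

In place of the plank theorem we use the classical Helmert vectors
\[
\frac{v_0+\dots+v_{n-1}-nv_n}{\sqrt{n(n+1)}},\qquad n\in\NN,
\]
which are orthonormal whenever the $v_n$ are, see \cite{Lan}. To obtain a basis, we occasionally add one more term to the running sum $v_0+\dots+v_{n-1}$.

\begin{proof}[Proof of Theorem \ref{large}]
By scaling, assume that $\Delta=1$. Then $\eta:=1/(2\|T\|)\le1$. Say that $s$ is \emph{coupled} to $u$ if both $|\langle Tu,s\rangle|$ and $|\langle Ts,u\rangle|$ are at least $1/20$. This property is unchanged if a vector $v\perp_Tu$ is added to $s$. We construct vectors $u_n$ and $s_n$ such that, for every $n$,
\begin{itemize}
\item[(C$_n$)] $u_1,\dots,u_{n-1}$ are orthonormal, and $s_n$ is orthogonal and coupled to each of them.
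\end{itemize}
Write $\sigma_n=\|s_n\|^2$ and $\rho_n=\sqrt{\sigma_n(\sigma_n+1)}$. Start with $N_0=1$ and $s_1=v_0$, where $v_0$ is a unit vector with $\langle Tv_0,v_0\rangle$ within $1/2$ of $W_e(T)$.

\smallskip
\emph{The $m$-th stage.} Let $p=N_{m-1}$, and assume (C$_p$). Choose a unit vector $f_m$ orthogonal to $u_1,\dots,u_{p-1},s_p$ so that
\begin{equation}\label{decomp}
y_m=x+a\,\frac{s_p}{\sqrt{\sigma_p}}+bf_m,\qquad x\in\bigvee_{j<p}u_j,\quad {\rm Re}\,(a\bar b)\ge0.
\end{equation}
The last condition is arranged by the choice of the sign of $f_m$. Take $N=N_m\ge\max\{2p,4\|T\|^2\}$ so large that, with $h_m=\eta\sqrt N f_m$, the vector $s_p+h_m$ is coupled to $u_1,\dots,u_{p-1}$. This is possible because each of the inner products concerned either is unaffected by $h_m$ or tends to infinity with $N$.

For $n=p,\dots,N-1$ we choose a unit vector
\[
v_n\perp_T\{v_0,\dots,v_{n-1},f_1,\dots,f_m\}
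\]
as described below, and set
\[
u_n=\frac{s_n-\sigma_nv_n}{\rho_n},\qquad
s_{n+1}=\begin{cases}s_n+v_n,&n+1<N,\\ s_n+v_n+h_m,&n+1=N.\end{cases}
\]
The vectors $u_1,\dots,u_{n-1},s_n,v_n,f_m$ are mutually orthogonal. This gives the orthogonality claims in (C$_{n+1}$), and also $\sigma_{n+1}\ge\sigma_n\ge1$. With $z=\langle Tv_n,v_n\rangle$ and $t=\langle Ts_n,s_n\rangle$, we have
\begin{align*}
\langle Tu_n,u_n\rangle&=(t+\sigma_n^2z)/\rho_n^2,\\
\langle Tu_n,s_n+v_n\rangle=\langle T(s_n+v_n),u_n\rangle&=(t-\sigma_nz)/\rho_n,\\
\langle Tu_n,s_n+v_n+h_m\rangle&=(t+\langle Ts_n,h_m\rangle-\sigma_nz)/\rho_n,\\
\langle T(s_n+v_n+h_m),u_n\rangle&=(t+\langle Th_m,s_n\rangle-\sigma_nz)/\rho_n.
\end{align*}
These are four affine functions of $z$ with slopes of modulus at least $1/2$. So all of them exceed $1/20$ in modulus outside four closed discs of radius $1/10$. The discs cannot cover $W_e(T)$, which contains a segment of length $1$. By (W1), choose $v_n$ with $z$ outside the discs and within $1/2$ of $W_e(T)$.

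Then $|\langle Tu_n,u_n\rangle|\ge1/20$, and both $s_n+v_n$ and $s_n+v_n+h_m$ are coupled to $u_n$. Since $v_k\perp_Tu_j$ for $k>j$, conditions (C$_{p+1}$), \dots, (C$_N$) follow. This completes the stage.

\smallskip
\emph{Off-diagonal entries.} In the sums below, $m\ge1$. Since $N_m\ge2N_{m-1}$, we have $\sigma_n=n+\eta^2\sum_{N_m\le n}N_m\le3n-1$. Thus $n\le\sigma_n\le\rho_n\le3n$. For $j<n$,
\[
\rho_n\langle Tu_j,u_n\rangle=\langle Tu_j,s_n\rangle
=\langle Tu_j,s_j+v_j\rangle+\sum_{j<N_m\le n}\langle Tu_j,h_m\rangle.
\]
The first equality and (C$_n$) give $|\langle Tu_j,u_n\rangle|\ge1/(60n)$. The last sum has modulus at most $\frac12\sum_{N_m\le n}\sqrt{N_m}\le2\sqrt n$. Moreover,
\[
|\langle Tu_j,s_j+v_j\rangle|\le\bigl|\sigma_j^{-1}\langle Ts_j,s_j\rangle-\langle Tv_j,v_j\rangle\bigr|.
\]
If $j\ge N_1$, this is at most $2\|T\|\le\sqrt n$. If $j<N_1$, it is at most $2$, because $\sigma_j^{-1}\langle Ts_j,s_j\rangle$ is then the mean of the numbers $\langle Tv_k,v_k\rangle$, $0\le k<j$. Hence $|\langle Tu_j,u_n\rangle|\le4/\sqrt n$. The same estimates apply to $\rho_n\langle Tu_n,u_j\rangle=\langle Ts_n,u_j\rangle$.

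\smallskip
\emph{Completeness.} Fix $m$, and keep the notation of the $m$-th stage. By \eqref{decomp}, $y_m\perp v_n$ for all $n\ge p$. So
\[
\rho_n\langle y_m,u_n\rangle=\langle y_m,s_n\rangle=
\begin{cases}a\sqrt{\sigma_p},&p\le n<2p,\\ a\sqrt{\sigma_p}+b\eta\sqrt N,&N\le n<2N.\end{cases}
\]
These two numbers have modulus at least $|a|\sqrt p$ and $|b|\eta\sqrt N$, respectively. Since $\rho_n\le3n$, it follows that
\[
\sum_{n=1}^\infty|\langle y_m,u_n\rangle|^2\ge\|x\|^2+\frac{|a|^2}{36}+\frac{\eta^2|b|^2}{36}\ge\frac{\eta^2}{36}.
\]
By \eqref{dense}, $(u_n)_{n=1}^\infty$ is a basis.
\end{proof}

\section{Concluding remarks}

Since Theorems \ref{band} and \ref{small} come from the same formula, their conclusions can be combined. In the setting of Theorem \ref{band}, let $a_n>0$, and suppose that the numbers $b_n=\min\{a_n,\dist\{\la_n,\partial W_e(T)\}\}$ have a divergent sum. Scale so that $\|T\|\le1$, and run the proof of Theorem \ref{band} with $b_n$ in place of $d_n$ and with $s\ge\max\{8,1/a_1,\dots,1/a_p\}$. By \eqref{old} and \eqref{new}, the resulting basis satisfies both \eqref{eqband} and $|\langle Tu_n,u_j\rangle|\le\sqrt{a_na_j}$ for all $n\ne j$.

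The versions of Theorems \ref{band} and \ref{small} for tuples $(T_1,\dots,T_k)$, stated in \cite[Section 6]{MT}, have the same proofs. One imposes \eqref{fresh} for each $T_i$, regards $z_n$ and $w$ as points of $\CC^k$ with the maximum norm, and uses (W1) and (W2) for the joint essential numerical range, as recorded in \cite[Section 2]{MT22}. For selfadjoint $T$, the proof of Theorem \ref{band} also works with interior and boundary taken in $\mathbb R$: one solves \eqref{fix} in the cube $[-1,1]^I$.

\end{document}
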